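# Comparison identities and edges that preserve the cover time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that adding an edge to a connected graph can leave the expected cover time of simple random walk exactly unchanged. This disproves both the fixed-start and the worst-start strict-nonequality conjectures, whose resolution Si lists as a principal open problem on cover times under edge addition. One example refutes both. The path on 15 vertices has worst-start cover time 245, attained at its midpoint, and the same is true after the two neighbors of the midpoint are joined.

Our tool is an identity comparing a graph that has a reflection symmetry with the graph obtained by joining two mirror-image vertices. We also use it:

(i) to give infinitely many trees for which an added edge preserves the cover time from a fixed vertex, and

(ii) to show that every multiple of 1/3 occurs infinitely often as the change in the fixed-start cover time.

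## 1. Introduction and summary

Let $G$ be a finite connected simple graph. The *cover time* of simple random walk on $G$ is the first time by which every vertex has been visited, the starting vertex being visited at time $0$. Write $\operatorname{cov}_x(G)$ for its expectation when the walk starts at $x$, and put
$$\operatorname{cov}(G):=\max_x\operatorname{cov}_x(G).$$
(See [3], Chapters 9–11, for background on electrical networks, hitting times and cover times.) Let $G+e$ denote the graph obtained by adding an edge $e$ between two nonadjacent vertices.

The new edge has two opposing effects. It opens a shortcut, and it gives the walk one more way to revisit old ground. Either effect can win. Barlow, Ding, Nachmias and Peres [1] showed that $\operatorname{cov}(G+e)$ can exceed $\operatorname{cov}(G)$, but by a factor of at most 4.

More recently, Si [4] gave an exact formula for the change in terms of killed Green matrices, and showed that its sign is not determined by a neighborhood of any prescribed radius. Si also gave the new edge a variable conductance $\lambda$ and proved that the cover time is never a constant function of $\lambda$. That result does not exclude equality at $\lambda=1$, the value relevant to simple graphs. The first of the principal open problems in [4], Section 7, is to decide the fixed-start and worst-start *strict-nonequality conjectures*. We state them as follows.

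**(F)** For every $G$, $e$ and $x$ we have $\operatorname{cov}_x(G+e)\ne\operatorname{cov}_x(G)$.

**(W)** For every $G$ and $e$ we have $\operatorname{cov}(G+e)\ne\operatorname{cov}(G)$.

In this paper we show that both are false. The argument is elementary. We choose graphs in which covering amounts to visiting two mirror-image vertices. The two opposing effects of the new edge are then affine functions of two integer parameters, and they can be made to cancel.

In Section 2 we prove the comparison identity (Proposition 2.2), which holds for any graph with a suitable symmetry. In Section 3 we apply it to trees with three legs and obtain infinitely many counterexamples to (F); see Corollary 3.2. In Section 4 we compute the cover time from every vertex of a path with a central chord, and deduce that (W) fails (Corollary 4.2). In Section 5 we show that equality can also occur when the original graph has no symmetry.

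## 2. A comparison identity

In this section $G=(V,E)$ is any finite connected simple graph, with $m$ edges of unit conductance. Fix distinct nonadjacent vertices $u$ and $v$. For $\lambda\ge0$, let $G_\lambda$ be the network obtained by joining $u$ and $v$ with an edge of conductance $\lambda$. Thus the walks on $G_0$ and $G_1$ are the simple random walks on $G$ and $G+\{u,v\}$. We write $\mathbf E^\lambda_x$ for expectation for the walk on $G_\lambda$ started at $x$, and $T_A$ for the first time $t\ge0$ at which the walk lies in $A$.

Let $L$ be the Laplacian of $G$, given by $Lf(x)=\sum_{w\sim x}[f(x)-f(w)]$. With $b:=\mathbf 1_u-\mathbf 1_v$, the Laplacian of $G_\lambda$ is
$$L_\lambda f=Lf+\lambda\,[f(u)-f(v)]\,b .\tag{2.1}$$

For nonempty $A\subseteq V$ and $w\notin A$, let $g_A(\cdot,w)$ be the unique function that vanishes on $A$ and satisfies $Lg_A(\cdot,w)=\mathbf 1_w$ off $A$. It is the voltage in $G$ when $A$ is grounded and a unit current enters at $w$. Effective resistance in $G_\lambda$ is denoted by $R_\lambda$, and $R:=R_0$.

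We need one published result, the commute-time identity of Chandra, Raghavan, Ruzzo, Smolensky and Tiwari [2] (see also [3], Chapter 10). In a connected network whose edge conductances sum to $M$, the expected time for a round trip between two vertices is $2M$ times the effective resistance between them. In our setting,
$$\mathbf E^\lambda_yT_z+\mathbf E^\lambda_zT_y=2(m+\lambda)R_\lambda(y,z).\tag{2.2}$$

For the rest of the section, suppose that $\theta$ is an automorphism of $G$ that interchanges $u$ and $v$. Then $\theta$ is also an automorphism of every $G_\lambda$. We first observe that, for a symmetric target, the new edge only delays the walk.

**Lemma 2.1.** *Let $A$ be a nonempty $\theta$-invariant set containing neither $u$ nor $v$. Then for every $x$ we have*
$$\mathbf E^\lambda_xT_A=\mathbf E^0_xT_A+\lambda\,[g_A(x,u)+g_A(x,v)].$$

*Proof.* Put $h_\lambda(x):=\mathbf E^\lambda_xT_A$. This function vanishes on $A$, and first-step analysis gives
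$$L_\lambda h_\lambda=\deg_G+\lambda(\mathbf 1_u+\mathbf 1_v)\qquad\text{off }A.$$
By symmetry $h_\lambda(u)=h_\lambda(v)$, so $L_\lambda h_\lambda=Lh_\lambda$ by (2.1). Hence $h_\lambda-h_0$ vanishes on $A$ and satisfies $L(h_\lambda-h_0)=\lambda(\mathbf 1_u+\mathbf 1_v)$ off $A$. The result follows from the definition of $g_A$. ∎

The following proposition is the main result of this section.

**Proposition 2.2 (Comparison identity).** *Suppose that $\theta$ also interchanges two distinct vertices $y,z\notin\{u,v\}$. Let $A:=\{y,z\}$ and $T:=\max\{T_y,T_z\}$. Let $\varphi$ solve $L\varphi=\mathbf 1_y-\mathbf 1_z$, and put $\omega:=\varphi(u)-\varphi(v)$. Then for every $x$ we have*
$$\mathbf E^\lambda_xT=\mathbf E^\lambda_xT_A+(m+\lambda)R_\lambda(y,z)\tag{2.3}$$
*and*
$$\mathbf E^\lambda_xT-\mathbf E^0_xT=\lambda\left[g_A(x,u)+g_A(x,v)+R(y,z)-\frac{(m+\lambda)\,\omega^2}{1+\lambda R(u,v)}\right].\tag{2.4}$$

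*Proof.* After time $T_A$ the walk must travel from one of $y,z$ to the other. By symmetry the two possible journeys have the same mean, which by (2.2) is $(m+\lambda)R_\lambda(y,z)$. The strong Markov property now gives (2.3).

We next compute $R_\lambda(y,z)$ by the standard rank-one update. Let $\psi$ solve $L\psi=b$, so that $\psi(u)-\psi(v)=R(u,v)$. Since $L$ is symmetric,
$$\psi(y)-\psi(z)=\langle\psi,L\varphi\rangle=\langle L\psi,\varphi\rangle=\omega .$$
Put $\kappa:=\lambda\omega/(1+\lambda R(u,v))$. By (2.1),
$$L_\lambda(\varphi-\kappa\psi)=\mathbf 1_y-\mathbf 1_z+\bigl[\lambda\omega-\kappa-\kappa\lambda R(u,v)\bigr]b=\mathbf 1_y-\mathbf 1_z .$$
Thus $\varphi-\kappa\psi$ is the voltage for a unit current from $y$ to $z$ in $G_\lambda$, and therefore
$$R_\lambda(y,z)=R(y,z)-\frac{\lambda\omega^2}{1+\lambda R(u,v)} .$$
Substituting this and Lemma 2.1 into (2.3) gives (2.4). ∎

The positive terms in (2.4) measure the delay caused by the new edge. The negative term measures its value as a shortcut.

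## 3. Equality from a fixed starting vertex

For integers $a\ge2$ and $\ell\ge0$, let $Y_{a,\ell}$ be the following tree. Start with the path on $\{-a,\dots,a\}$, and attach at $0$ a further path of $\ell$ edges, called the *stem*. Let $o$ be the far end of the stem, with $o=0$ when $\ell=0$. From now on
$$u=1,\qquad v=-1,\qquad e=\{-1,1\},\qquad y=a,\qquad z=-a,\qquad A=\{-a,a\}.$$
The automorphism $\theta$ reflects the path and fixes the stem.

**Theorem 3.1.** *Let $G=Y_{a,\ell}$. Then*
$$\operatorname{cov}_o(G)=5a^2+3a\ell+\ell^2,\tag{3.1}$$
*and for every $\lambda\ge0$ we have*
$$\operatorname{cov}_o(G_\lambda)-\operatorname{cov}_o(G)=\lambda\left[3(a-1)-\frac{8a+4\ell-2}{1+2\lambda}\right].\tag{3.2}$$
*In particular,*
$$\operatorname{cov}_o(G+e)-\operatorname{cov}_o(G)=\frac{a-4\ell-7}{3}.\tag{3.3}$$

*Proof.* With or without the new edge, a walk from $o$ to $A$ visits the whole stem, including $0$. A walk between $a$ and $-a$ visits each of $\pm1,\dots,\pm a$. So the cover time from $o$ is exactly the time $T$ of Proposition 2.2.

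In the tree $G$ we have
$$m=2a+\ell,\qquad R(y,z)=2a,\qquad R(u,v)=2,\qquad \omega=2.$$
Ground $A$ and let a unit current enter at each of $\pm1$. The voltage equals $a-|x|$ at each path vertex $x\neq0$, and it equals $a-1$ at $0$ and on the stem. In particular,
$$g_A(x,1)+g_A(x,-1)=\begin{cases}a-|x|,&\text{if }1\le|x|\le a,\\ a-1,&\text{if }x=0\text{ or }x=o.\end{cases}\tag{3.4}$$
The expression in square brackets in (2.4), at $x=o$, is therefore
$$(a-1)+2a-\frac{4(m+\lambda)}{1+2\lambda}=3(a-1)-\frac{4m-2}{1+2\lambda}.$$
This proves (3.2). Setting $\lambda=1$ gives (3.3).

For (3.1), define $h(x):=a^2-x^2+\ell(a-|x|)$ on the path. At the stem vertex at distance $j$ from $0$, define $h:=a^2+a\ell+j(2\ell-j)$. Direct substitution shows that $h$ vanishes on $A$ and that $Lh=\deg_G$ off $A$. Hence
$$\mathbf E^0_oT_A=h(o)=a^2+a\ell+\ell^2.$$
By (2.3) we must add $mR(y,z)=4a^2+2a\ell$, which gives (3.1). ∎

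**Corollary 3.2.** *Conjecture (F) fails for infinitely many trees. For every $\ell\ge0$, the tree $G=Y_{4\ell+7,\,\ell}$ satisfies*
$$\operatorname{cov}_o(G+e)=\operatorname{cov}_o(G)=93\ell^2+301\ell+245 .$$
*More generally, for every integer $k$ there are infinitely many trees $Y_{a,\ell}$ for which adding $e$ changes $\operatorname{cov}_o$ by exactly $k/3$.*

*Proof.* Take $a=4\ell+7+k$ in Theorem 3.1, for any $\ell$ such that $a\ge2$. ∎

**Remark 3.3.** (a) By (3.2), the change in cover time has exactly one positive zero as a function of the conductance, namely
$$\lambda^*=\frac56+\frac{2\ell+3}{3(a-1)} .$$
The new edge speeds up covering for $0<\lambda<\lambda^*$ and slows it down for $\lambda>\lambda^*$. This is consistent with the theorem of [4] that the change is never identically zero.

(b) Equality can also be arranged for any prescribed number $r\ge1$ of parallel copies of $e$. For any odd $j\ge3$, choose $a-1=2j$ and $2\ell+3=j(6r-5)$. Then $\lambda^*=r$.

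## 4. Equality from the worst starting vertex

We now take $\ell=0$, so that $P:=Y_{a,0}$ is the path on $\{-a,\dots,a\}$. To treat (W) we must consider every starting vertex. One new feature appears: in $P+e$, a walk that does not start at $0$ can visit both endpoints without visiting $0$.

**Theorem 4.1.** *Let $a\ge2$. For $|x|\le a$ we have*
$$\operatorname{cov}_x(P)=5a^2-x^2,\tag{4.1}$$
*and for $1\le|x|\le a$ we have*
$$\operatorname{cov}_x(P+e)=\operatorname{cov}_0(P+e)+1-x^2-|x|\left[1-\frac{a^2+1}{a(3a-1)}\right].\tag{4.2}$$
*In each of the two graphs, $0$ is the unique worst starting vertex, and*
$$\operatorname{cov}(P)=5a^2,\qquad \operatorname{cov}(P+e)=5a^2+\frac{a-7}{3}.\tag{4.3}$$

*Proof.* On $P$ the cover time is $T$ from every starting vertex, and $\mathbf E^0_xT_A=a^2-x^2$. So (4.1) follows from (2.3).

Now consider $P+e$ and fix $x\ne0$. By (2.3), Lemma 2.1 and (3.4),
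$$\mathbf E^1_xT=\mathbf E^1_0T+1-x^2-|x|,\tag{4.4}$$
and $\mathbf E^1_0T=\operatorname{cov}_0(P+e)$. By time $T$ the walk has visited every vertex except possibly $0$, and at time $T$ it is at $\pm a$. The strong Markov property and symmetry give
$$\operatorname{cov}_x(P+e)=\mathbf E^1_xT+\mathbf P^1_x(T<T_0)\;\mathbf E^1_aT_0 .\tag{4.5}$$

We compute the last term in three steps.

(a) The function $|x|/a$ is harmonic in $P+e$ off $\{0,\pm a\}$. Hence $\mathbf P^1_x(T_A<T_0)=|x|/a$.

(b) Let $f(w):=\mathbf P^1_w(T_{-a}<T_0)$. This function takes a constant value $\alpha$ on $\{1,\dots,a\}$. Harmonicity at $1$ reads $3\alpha=\alpha+f(-1)$, so $f(-1)=2\alpha$. On $\{-a,\dots,-1\}$ the function is affine, with $f(-a)=1$. Harmonicity at $-1$ therefore reads
$$6\alpha=\alpha+\left(2\alpha+\frac{1-2\alpha}{a-1}\right),$$
whence $\alpha=1/(3a-1)$. Combining this with (a) and symmetry, we find
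$$\mathbf P^1_x(T<T_0)=\frac{|x|}{a(3a-1)} .$$

(c) Apply Lemma 2.1 with target $\{0\}$. On the path, $\mathbf E^0_aT_0=a^2$, while $g_{\{0\}}(a,1)=1$ and $g_{\{0\}}(a,-1)=0$. Hence $\mathbf E^1_aT_0=a^2+1$.

Substituting (4.4), (b) and (c) into (4.5) gives (4.2). Finally,
$$a(3a-1)-(a^2+1)=(2a+1)(a-1)>0,$$
so the expression in square brackets in (4.2) is positive. Since also $1-x^2\le0$, we conclude that $\operatorname{cov}_x(P+e)<\operatorname{cov}_0(P+e)$ for every $x\ne0$. The same is true for $P$ by (4.1). Then (4.3) follows from Theorem 3.1 with $\ell=0$. ∎

**Corollary 4.2.** *Conjecture (W) is false. If $P$ is the path on $\{-7,\dots,7\}$ and $e=\{-1,1\}$, then*
$$\operatorname{cov}(P+e)=\operatorname{cov}(P)=245 .$$

*Proof.* Take $a=7$ in (4.3). ∎

**Remark 4.3.** The cancellation is easy to see directly. On the path, the walk from $0$ needs $49$ steps on average to reach an endpoint, and $196$ more to reach the other. With the chord, the first stage takes $55$ steps on average and the second takes $15\cdot\frac{38}{3}=190$. The six steps lost in the first stage are regained in the second.

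## 5. Is symmetry needed? (No.)

In all the examples so far, an automorphism of the original graph interchanges the ends of the new edge. Our last example shows that equality can occur without any symmetry.

**Example 5.1.** Let $B:=P+e$ be the 15-vertex graph of Corollary 4.2. By (4.2),
$$\operatorname{cov}_{-7}(B)=245+1-49-7\left(1-\frac{50}{140}\right)=\frac{385}{2}.$$

Delete the edge $\{0,1\}$ from $B$. The result is a tree $H$, consisting of the path $-7,\dots,-1,1,\dots,7$ with the leaf $0$ attached at $-1$. Its three legs have the distinct lengths $6$, $7$ and $1$, so $H$ has no nontrivial automorphism.

From $-7$, the tree is covered once both $7$ and $0$ have been visited. Therefore, for the walk on $H$,
$$\operatorname{cov}_{-7}(H)=\mathbf E_{-7}T_7+\mathbf P_{-7}(T_7<T_0)\,\mathbf E_7T_0 .$$
In a tree, the mean time to cross an edge is $2j+1$, where $j$ is the number of other edges on the side from which the walk starts. (Apply the commute-time identity to the subtree formed by that side and the edge.) Hence
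$$\mathbf E_{-7}T_7=\sum_{j=0}^{5}(2j+1)+\sum_{j=7}^{13}(2j+1)=183,$$
$$\mathbf E_7T_0=\sum_{j=0}^{6}(2j+1)+27=76 .$$
The vertices $7$ and $0$ lie at distances $7$ and $1$ from the branch point $-1$, so $\mathbf P_{-7}(T_7<T_0)=1/8$. We conclude that
$$\operatorname{cov}_{-7}(H)=183+\frac{76}{8}=\frac{385}{2}=\operatorname{cov}_{-7}(B).$$

By reflection, the same holds for the edge $\{-1,0\}$ and the starting vertex $7$. Thus each of the three edges of the triangle in $B$ can be deleted without changing the cover time from a suitable starting vertex.

**Remark 5.2.** We have given infinitely many counterexamples to (F), but only one to (W). We do not know whether (W) fails for infinitely many simple graphs, nor whether 15 is the smallest number of vertices for which either conjecture fails.
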